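\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}^2}
\newcommand{\chyp}{\overline{\mathbb{H}}{}^2}
\newcommand{\psl}{\operatorname{PSL}_2(\mathbb{R})}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\typ}{\operatorname{Typ}_k}
\newcommand{\G}{\mathbf{G}_{\Sigma,k}}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\hG}{\hat{\mathcal{G}}_k}
\newcommand{\M}{\mathcal{M}_k}
\newcommand{\measl}{\mathbf{m}_{\Sigma,k}^L}
\newcommand{\meas}{\mathbf{m}_k}

\title{Random covers of surfaces via Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wright proved that a random cover of a closed hyperbolic surface, with fundamental group free of rank $k\geq2$, converges in law to an explicit measure on the moduli space of metric graphs. We give a short proof of this theorem, and of the accompanying asymptotic count, starting from the classical equidistribution of lattice points. The length function of a long graph decouples into Busemann functions, three at each vertex, and this turns the count into a product with one factor for each edge and one for each vertex.
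\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma=\hyp/\Gamma$, with $\Gamma\subset\psl$, be a closed orientable hyperbolic surface of genus $g$, and let $k\geq2$. The covers of $\Sigma$ with fundamental group the free group $F_k$ are indexed by the set $\G$ of conjugacy classes of subgroups of $\Gamma$ isomorphic to $F_k$. Wright \cite{Wri} determined the large-scale shape of a typical such cover. The purpose of this paper is to give a simpler proof of that result.

A map $\phi:X\to\Sigma$ from a finite connected graph \textbf{carries} $\Delta\in\G$ if $\phi_*$ is injective and its image lies in the class $\Delta$. Its length is the sum of the lengths of the paths $\phi|_e$ over the edges $e$. Write $\ell(\Delta)$ for the least length of a map carrying $\Delta$, and put
\[
\G(L)=\{\Delta\in\G\mid \ell(\Delta)\leq L\}.
\]
For cyclic subgroups, counting this set amounts to counting closed geodesics, which was done by Huber \cite{Hub}. To state the answer in rank $k$, let $\typ$ consist of one connected trivalent graph of rank $k$ from each isomorphism class, and set $W_k=\sum_{X\in\typ}|\Aut(X)|^{-1}$.

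\begin{theorem}[Wright]\label{thm:count}
As $L\to\infty$,
\[
|\G(L)|\sim W_k\cdot\left(\frac{27}{64\pi^2(g-1)}\right)^{k-1}\cdot\frac{L^{3k-4}e^L}{(3k-4)!}\,.
\]
\end{theorem}

Each $\Delta\in\G$ gives a point in the space $\mathcal G_k$ of conjugacy classes of discrete rank $k$ free subgroups of $\psl$. This space has a bordification $\hG=\mathcal G_k\cup\M$ by the moduli space $\M$ of volume one metric graphs of rank $k$, recalled in Section \ref{sec:spaces}. The main theorem concerns the probability measures
\[
\measl=\frac1{|\G(L)|}\sum_{\Delta\in\G(L)}\delta_\Delta
\]
on $\hG$. Let $\lambda$ be the Lebesgue probability measure on the open simplex $S=\{t\in\R_{>0}^{3k-3}\mid\sum t_e=1\}$. For $X\in\typ$ and $t\in S$, let $X_t\in\M$ be the graph $X$ with edge lengths $t_e$. Define a measure $\meas$ by
\begin{equation}\label{eq:limit}
\int f\,d\meas=\frac1{W_k}\sum_{X\in\typ}\frac1{|\Aut(X)|}\int_S f(X_t)\,d\lambda(t).
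\end{equation}

\begin{theorem}[Wright]\label{thm:main}
For every bounded continuous $f:\hG\to\R$ we have
\[
\lim_{L\to\infty}\int f\,d\measl=\int f\,d\meas .
\]
In particular $\measl\to\meas$ in the weak-*-topology. The limit is a probability measure on $\M$ which has full support, belongs to the Lebesgue class, and does not depend on $\Sigma$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Wri}, and \eqref{eq:limit} is the measure of \cite[(4.3)]{Wri} in different notation.

\subsection*{A note on earlier work}
The only previous proof that we know of is the original one, which rests on two substantial results of Erlandsson and Souto. The first counts critical graph maps, meaning trivalent geodesic graphs with angles $\frac{2\pi}3$, whose edge lengths lie in a given box \cite[Proposition 4.2]{ES}. It is proved by computing the volume of a space of almost critical maps and dividing by the volume of a typical component. The second compares a long critical map with any competitor that is not much longer, by an analysis of folding \cite[Proposition 2.3]{ES}. Wright sums over boxes to obtain equidistribution in $\M$, and then transfers it to $\hG$.

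We use neither result, and no almost critical maps or boxes appear. Beyond textbook geometry and measure theory we quote two classical facts. One is the lattice point theorem for $\Gamma$ (Theorem \ref{thm:lattice}), a version of which is also the starting point of \cite{ES}. The other is that the usual topologies on Outer space agree, which is also part of the set-up of \cite{Wri}.

Several ideas are inherited. Minimal carrier graphs go back to White \cite{White}. Counting subgroups through long critical maps, weighted by $|\Aut(X)|^{-1}$, is Wright's plan. The use of convexity, the discarding of short edges and the idea of counting graphs by means of lattice points come from \cite{ES}. Graphs with edges labelled by group elements are also used by Chakraborty, Choi and Nag \cite{CCN} to count conjugacy classes of given genus in hyperbolic groups. Our contribution is the counting argument of Sections \ref{sec:count} and \ref{sec:measures}, together with the short route to uniqueness in Lemma \ref{lem:unique}.

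\subsection*{Strategy of the proof}
Lifting the vertices of a graph in $\Sigma$ to a fundamental domain labels each edge by an element of $\Gamma$. The labels can be chosen independently, so labellings are easy to count. We must then decide which labellings come from critical maps of length at most $L$. For long labels the length, as a function of the positions of the vertices, is close to a constant plus a sum of functions of one vertex each. It is minimised by placing each vertex at the centre of an ideal triangle. The count therefore factors over edges and vertices, and does not see how they are joined. Finally, a single estimate on translation lengths shows that a typical critical map carries a subgroup, is determined by that subgroup, and is close to it in $\hG$.

\subsection*{Section-by-section summary}
Section \ref{sec:spaces} recalls the space $\hG$. Section \ref{sec:graphs} relates subgroups to critical maps. Section \ref{sec:count} counts labellings and finds the limit of their length functions. Section \ref{sec:measures} proves both theorems at once.

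\section{Spaces of subgroups and graphs}\label{sec:spaces}

As in \cite{Wri}, graphs are finite and connected, with all degrees at least $3$. Edges are copies of $[0,1]$ and isomorphisms are affine on edges, so $\Aut(X)$ acts faithfully on the oriented edges of $X$. Each $X\in\typ$ has
\[
V=2k-2\ \text{ vertices}\qquad\text{and}\qquad E=3k-3\ \text{ edges}.
\]
We orient its edges and number them $1,\dots,E$.

A point $y$ of Outer space $CV_k$ \cite{CV} is a metric graph, taken up to scale, with a marking of its fundamental group by $F_k$. Its length function $\ell_y$ sends $\alpha\in F_k$ to the length of the shortest loop in the free homotopy class of $\alpha$. A discrete faithful representation $\rho:F_k\to\psl$ also has a length function $\ell_\rho$, which sends $\alpha$ to the translation length of $\rho(\alpha)$. Let $\mathcal X_k$ be the set of conjugacy classes of such representations. Length functions map $\mathcal X_k\cup CV_k$ to the projectivisation of $\R^{F_k}$, and we pull back the topology. Then
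\[
\hG=(\mathcal X_k\cup CV_k)/\operatorname{Out}(F_k)=\mathcal G_k\cup\M .
\]
We need only two properties of this topology.
\begin{enumerate}
\item[(T1)] If $\ell_{y_n}/L_n\to\ell_y$ pointwise for some $L_n>0$, then $y_n\to y$ in $\mathcal X_k\cup CV_k$.
\item[(T2)] The metrics on a fixed marked trivalent graph form an open subset of $CV_k$.
\end{enumerate}
The first holds by definition. The second holds because these metrics form an open simplex of maximal dimension, and on $CV_k$ the length function topology is the simplicial topology; see \cite{Pau} and \cite[Proposition 5.4]{GL}.

\section{Carrier graphs and their labellings}\label{sec:graphs}

Fix $o\in\hyp$ and write $|\eta|=d(o,\eta o)$ for $\eta\in\Gamma$. Let $D$ be the Dirichlet polygon centred at $o$, with part of its boundary removed so that it meets each $\Gamma$-orbit exactly once. Put $R=\operatorname{diam}D$ and $C=2ER=3VR$.

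Let $X\in\typ$. A \textbf{labelling} $\gamma$ of $X$ assigns an element $\gamma_h\in\Gamma$ to each of the $2E$ oriented edges $h$, so that the reversed edge $\bar h$ receives $\gamma_h^{-1}$. It is thus a free choice of $\gamma_1,\dots,\gamma_E\in\Gamma$, and we set $\|\gamma\|=\sum_{e=1}^E|\gamma_e|$.

A map $X\to\Sigma$ is \textbf{geodesic} if each edge is sent to a constant speed geodesic, possibly of length zero. A labelling $\gamma$ and a point $x=(x_v)\in(\hyp)^V$ define a geodesic map $\phi_{\gamma,x}$, which sends an edge $e$ from $v$ to $w$ to the projection of $[x_v,\gamma_ex_w]$. Its length
\[
\Lambda_\gamma(x)=\sum_{e:\,v\to w}d(x_v,\gamma_ex_w)
\]
is a convex function of $x$. Lifting homotopies shows that the geodesic maps homotopic to $\phi_{\gamma,x}$ are exactly the maps $\phi_{\gamma,x'}$ with $x'\in(\hyp)^V$.

Every geodesic map $\phi$ equals $\phi_{\gamma,x}$ for a unique pair with $x\in D^V$. We call this $\gamma$ \textbf{the labelling of} $\phi$. It determines the homotopy class of $\phi$, and $|\gamma_e|$ differs from the length of $\phi|_e$ by at most $2R$. So if $\phi$ has length at most $L$, its labelling lies in the finite set
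\[
\Omega_X(L)=\{\gamma\mid\|\gamma\|\leq L+C\}.
\]

A geodesic map is \textbf{critical} if its edges have positive length and meet at angles $\frac{2\pi}3$. When the edges have positive length, the gradient of $\Lambda_\gamma$ in $x_v$ is minus the sum of the three outgoing unit vectors. In that case $\phi_{\gamma,x}$ is critical if and only if $x$ is a critical point of $\Lambda_\gamma$. The next lemma is known \cite{White,ES,Wri}, and we include its short proof.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $\phi_{\gamma,x}$ is critical, then $x$ is the unique minimum of $\Lambda_\gamma$. In particular, homotopic critical maps are equal.

\textup{(b)} Each $\Delta\in\G$ is carried by a geodesic map of length $\ell(\Delta)$ from some $X\in\typ$. This map is critical unless it has an edge of length zero.
\end{lemma}
\begin{proof}
(a) At a pair of distinct points, the Hessian of $d$ is non-negative and vanishes only on pairs of vectors tangent to the geodesic through them. No non-zero vector at $x_v$ is tangent to all three edges, so the Hessian of $\Lambda_\gamma$ at $x$ is positive definite. A strict local minimum of a convex function is its unique minimum.

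(b) Every graph is obtained from a trivalent one by collapsing a forest, and straightening edges does not increase length. It therefore suffices to minimise over carriers $\phi_{\gamma,x}$ with $X\in\typ$ and $x\in\overline D{}^V$. A bound on the length leaves finitely many $\gamma$, so the infimum is attained. The resulting $x$ minimises $\Lambda_\gamma$, since every $\phi_{\gamma,x'}$ carries $\Delta$.
\end{proof}

For a critical map $\phi$, let $X_\phi$ be the metric graph in which $e$ has the length of $\phi|_e$. We use the following form of the familiar fact that long broken geodesics are quasi-geodesics.

\begin{lemma}\label{lem:lengths}
If $\phi:X\to\Sigma$ is critical and all its edges have length at least $\ell_0\geq2$, then
\[
(1-1/\ell_0)\,\ell_{X_\phi}(\alpha)\leq\ell_{\phi_*}(\alpha)\leq\ell_{X_\phi}(\alpha)\qquad\text{for all }\alpha\in\pi_1(X).
\]
In particular $\phi_*$ is injective.
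\end{lemma}
\begin{proof}
For $\alpha\neq1$, run repeatedly around the shortest loop representing $\alpha$ and lift its image to $\hyp$. This gives a broken geodesic $p_0,p_1,\dots$ with angles $\frac{2\pi}3$ and side lengths $a_i=d(p_i,p_{i+1})\geq\ell_0$. Put $r_i=d(p_0,p_i)$.

We show by induction that the triangle $p_0p_ip_{i+1}$ has angle at least $\frac\pi2$ at $p_i$. This is clear for $i=1$. If it holds for $i$, the law of cosines gives
\begin{equation}\label{eq:cosh}
\cosh r_{i+1}\geq\cosh r_i\cosh a_i .
\end{equation}
The angle $\theta$ of this triangle at $p_{i+1}$ is acute, and by the law of sines
\[
\sin\theta\leq\frac{\sinh r_i}{\sinh r_{i+1}}\leq\frac{\cosh r_i}{\cosh r_{i+1}}\leq\frac1{\cosh 2}<\frac12 .
\]
So the next triangle has angle at least $\frac{2\pi}3-\theta>\frac\pi2$ at $p_{i+1}$, as required.

Now \eqref{eq:cosh} gives $e^{r_n}\geq\prod_{i<n}\cosh a_i\geq\prod_{i<n}e^{a_i-1}$, and hence
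\[
(1-1/\ell_0)\sum_{i<n}a_i\leq r_n\leq\sum_{i<n}a_i .
\]
If the loop has $q$ edges then $\ell_{\phi_*}(\alpha)=\lim_j r_{jq}/j$, and the result follows.
\end{proof}

For $L\geq4$, let $\Crit(L)$ be the set of critical maps, from any graph in $\typ$, with total length at most $L$ and every edge of length at least $\sqrt L$. By Lemma \ref{lem:lengths}, each $\phi\in\Crit(L)$ carries a class $\Delta_\phi\in\G(L)$.

\begin{lemma}\label{lem:unique}
Let $L_n\to\infty$ and let $\phi_n:X\to\Sigma$ lie in $\Crit(L_n)$. Suppose that the vector of edge lengths of $\phi_n$, divided by $L_n$, tends to $t\in S$. Then:

\textup{(a)} $\Delta_{\phi_n}\to X_t$ in $\hG$.

\textup{(b)} For large $n$, the elements of $\Crit(L_n)$ carrying $\Delta_{\phi_n}$ are exactly the maps $\phi_n\circ A$ with $A\in\Aut(X)$.
\end{lemma}
\begin{proof}
Fix a marking of $X$. Let $y\in CV_k$ be the marked graph $X_t$, and let $\rho_n=(\phi_n)_*\in\mathcal X_k$. Lemma \ref{lem:lengths} gives $\ell_{\rho_n}/L_n\to\ell_y$, so (a) follows from (T1).

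The maps $\phi_n\circ A$ lie in $\Crit(L_n)$ and carry $\Delta_{\phi_n}$. Conversely, take any sequence of maps $\psi_n:Y_n\to\Sigma$ with these two properties. Both $\phi_n$ and $\psi_n$ lift to homotopy equivalences with the same cover of $\Sigma$, so there is a homotopy equivalence $\sigma_n:X\to Y_n$ with $\psi_n\circ\sigma_n\simeq\phi_n$. Let $y_n$ be the metric graph $(Y_n)_{\psi_n}$ marked by $\sigma_n$. Lemma \ref{lem:lengths}, applied now to $\psi_n$, gives
\[
(1-L_n^{-1/2})\,\ell_{y_n}\leq\ell_{\rho_n}\leq\ell_{y_n}.
\]
Thus $\ell_{y_n}/L_n\to\ell_y$, and $y_n\to y$ in $CV_k$. By (T2), for large $n$ the points $y_n$ and $y$ have the same underlying marked graph. This means that $Y_n=X$ and that $\sigma_n$ is homotopic to some $A_n\in\Aut(X)$. The critical maps $\psi_n\circ A_n$ and $\phi_n$ are then homotopic, so they are equal by Lemma \ref{lem:basic}(a).
\end{proof}

\section{Counting labellings}\label{sec:count}

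Let $\chyp=\hyp\cup\partial\hyp$ be the closed disc, let $\nu$ be the visual probability measure on $\partial\hyp$ seen from $o$, and put $\kappa=\pi/\vol(\Sigma)$. Our only dynamical input is the following classical consequence of the mixing of the geodesic flow.

\begin{theorem}[Lattice point theorem]\label{thm:lattice}
For every continuous function $u$ on $\chyp\times\chyp$,
\[
\lim_{r\to\infty}e^{-r}\sum_{\eta\in\Gamma,\ |\eta|\leq r}u(\eta o,\eta^{-1}o)=\kappa\int u\,d(\nu\otimes\nu).
\]
\end{theorem}
This is \cite[Th\'eor\`eme 4.1.1]{Rob} in the case of a closed hyperbolic surface. The case $u=1$, which fixes the constant, is Delsarte's theorem \cite{Del}.

Fix $X\in\typ$ and put $N(L)=L^{E-1}e^L/(E-1)!$. We record the directions, the proportions and the total size of a labelling $\gamma\in\Omega_X(L)$ by the point
\[
z_L(\gamma)=\Big((\gamma_ho)_h,\ \big(|\gamma_e|/L\big)_e,\ \|\gamma\|-L\Big)\in Z:=(\chyp)^{2E}\times\R^E\times(-\infty,C].
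\]
We write $(\xi,t,s)$ for points of $Z$. In the limit these three coordinates are independent.

\begin{lemma}\label{lem:product}
As $L\to\infty$ we have, against bounded continuous functions on $Z$,
\[
\frac1{N(L)}\sum_{\gamma\in\Omega_X(L)}\delta_{z_L(\gamma)}\ \longrightarrow\ \mu:=\kappa^E\cdot\nu^{\otimes2E}\otimes\lambda\otimes e^s\,ds .
\]
\end{lemma}
\begin{proof}
Take continuous functions $u_1,\dots,u_E\geq0$ on $\chyp\times\chyp$, and abbreviate $u_e(\eta o,\eta^{-1}o)$ to $u_e(\eta)$. The function $U_e(r)=e^{-r}\sum_{|\eta|\leq r}u_e(\eta)$ vanishes for $r<0$. By Theorem \ref{thm:lattice} it is bounded and tends to $a_e=\kappa\int u_e\,d(\nu\otimes\nu)$. Summation by parts gives
\[
\sum_{|\eta|\leq r}u_e(\eta)e^{-|\eta|}=U_e(r)+\int_0^rU_e=a_er+o(r).
\]
Hence the measures $\mu_{e,L}=\frac1L\sum_\eta u_e(\eta)e^{-|\eta|}\delta_{|\eta|/L}$ converge weakly on $[0,2]$ to $a_e$ times Lebesgue measure.

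Let $u_0$ be continuous on $[0,2]^{E-1}$ and let $s_0\leq C\leq L$. Summing first over the last label $\gamma_E$, we get the identity
\begin{multline*}
\frac1{L^{E-1}e^L}\sum_{\|\gamma\|\leq L+s_0}u_0\Big(\frac{|\gamma_1|}L,\dots,\frac{|\gamma_{E-1}|}L\Big)\prod_{e=1}^Eu_e(\gamma_e)\\
=e^{s_0}\int_{[0,2]^{E-1}}u_0\cdot U_E\big(L(1-\tau)+s_0\big)\prod_{e<E}d\mu_{e,L}(t_e),
\end{multline*}
where $\tau=t_1+\dots+t_{E-1}$. The bounded factor $U_E(\cdots)$ tends to $a_E$ where $\tau<1$ and to $0$ where $\tau>1$, uniformly away from the Lebesgue null set $\{\tau=1\}$. So the right-hand side tends to
\[
e^{s_0}a_1\cdots a_E\int_{\tau<1}u_0\,dt_1\cdots dt_{E-1}=\frac{e^{s_0}a_1\cdots a_E}{(E-1)!}\int_Su_0\,d\lambda .
\]
The products $u_0u_1\cdots u_E$ span a dense space of continuous functions on the compact set $(\chyp)^{2E}\times[0,2]^{E-1}$, and $s_0\leq C$ is arbitrary. This proves the lemma with the coordinate $t_E$ omitted. At $z_L(\gamma)$ that coordinate equals $1-\tau+s/L$, so it may be restored.
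\end{proof}

We turn to the vertices. The Busemann function of $\zeta\in\partial\hyp$ is
\[
b_\zeta(x)=\lim_{p\to\zeta}\big(d(x,p)-d(o,p)\big).
\]
Its gradient is minus the unit vector pointing to $\zeta$, and its Hessian is non-negative with kernel spanned by that vector. For a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of distinct boundary points, the function $B_\xi=b_{\xi_1}+b_{\xi_2}+b_{\xi_3}$ is therefore strictly convex. Its minimum is at the \textbf{centre} $c(\xi)$ of the ideal triangle, where the three directions make angles $\frac{2\pi}3$. Put
\[
\beta(\xi)=B_\xi(o)-\min B_\xi=-\min B_\xi,\qquad\text{so that}\qquad 0\leq\beta(\xi)\leq3\,d(o,c(\xi)).
\]
The next lemma is a form of the classical expression for Haar measure in terms of boundary triples. The value of $K$ matters only for Theorem \ref{thm:count}.

\begin{lemma}\label{lem:haar}
For every Borel set $U\subset\hyp$,
\[
\int_{c(\xi)\in U}e^{\beta(\xi)}\,d\nu^{\otimes3}(\xi)=K\vol(U),\qquad\text{where }K=\frac{3\sqrt3}{4\pi^2}.
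\]
\end{lemma}
\begin{proof}
Moving the basepoint from $o$ to $x$ multiplies $d\nu(\zeta)$ by the Poisson kernel $e^{-b_\zeta(x)}$, and adds $B_\xi(x)$ to $\beta(\xi)$. So the measure $e^\beta\nu^{\otimes3}$ is independent of the basepoint, and hence invariant under isometries. Its image under the equivariant map $c$ is invariant and locally finite, so it equals $K\vol$ for some $K>0$.

To find $K$, use the disc model with $o=0$. The triples with centre $x$ are
\[
\xi_j=\frac{e^{i\theta_j}+x}{1+\bar xe^{i\theta_j}},\qquad\theta_j=\theta\pm\frac{2\pi j}3,\qquad\theta\in[0,2\pi).
\]
Write $x=(p+iq)/2$, so that $dp\,dq$ is the area element at $o$. At $x=0$ we have $\beta=0$ and $d\arg\xi_j=d\theta-\sin\theta_j\,dp+\cos\theta_j\,dq$. The Jacobian is thus twice the area of an equilateral triangle inscribed in the unit circle, namely $3\sqrt3/2$. Summing over both signs and integrating in $\theta$ gives $K=2\cdot2\pi\cdot\frac{3\sqrt3}2\cdot(2\pi)^{-3}$.
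\end{proof}

Given boundary points $(\xi_h)$ indexed by the oriented edges of $X$, write $\xi_v$ for the triple indexed by the oriented edges leaving $v$. These $V$ triples partition the $2E$ coordinates. The following is the key observation.

\begin{lemma}\label{lem:decouple}
Let $\gamma^n$ be labellings with $\gamma^n_ho\to\xi_h$ for all $h$, where the $\xi_h$ are distinct points of $\partial\hyp$. Then for large $n$ the function $\Lambda_{\gamma^n}$ has a minimum $x^n$, and
\[
x^n_v\to c(\xi_v)\ \text{ for all }v,\qquad \Lambda_{\gamma^n}(x^n)-\|\gamma^n\|\to-\sum_v\beta(\xi_v).
\]
\end{lemma}
\begin{proof}
Fix $x\in(\hyp)^V$ and an edge $e$ from $v$ to $w$, and write $\eta=\gamma^n_e$. Then
\[
d(x_v,\eta x_w)-|\eta|=\big(d(x_v,\eta x_w)-d(o,\eta x_w)\big)+\big(d(x_w,\eta^{-1}o)-d(o,\eta^{-1}o)\big).
\]
Since $\eta x_w\to\xi_e$ and $\eta^{-1}o\to\xi_{\bar e}$, this tends to $b_{\xi_e}(x_v)+b_{\xi_{\bar e}}(x_w)$. Summing over the edges and regrouping by vertices,
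\[
\Lambda_{\gamma^n}(x)-\|\gamma^n\|\ \longrightarrow\ \sum_vB_{\xi_v}(x_v).
\]
The functions are uniformly Lipschitz, so the convergence is locally uniform. The limit has its unique minimum at $(c(\xi_v))_v$. Given any ball about this point, for large $n$ the function $\Lambda_{\gamma^n}$ is smaller at the centre than anywhere on the boundary. By convexity it attains its minimum, and does so only inside the ball. Both limits follow.
\end{proof}

\section{Convergence of the counting measures}\label{sec:measures}

Both theorems are contained in the following statement.

\begin{prop}\label{prop:main}
For every bounded continuous $f:\hG\to\R$,
\[
\lim_{L\to\infty}\frac1{N(L)}\sum_{\Delta\in\G(L)}f(\Delta)=\kappa^E\big(K\vol(\Sigma)\big)^V\sum_{X\in\typ}\frac1{|\Aut(X)|}\int_Sf(X_t)\,d\lambda(t).
\]
\end{prop}
\begin{proof}
Suppose that $\Delta\in\G(L)$ is carried by no element of $\Crit(L)$. Then the carrier given by Lemma \ref{lem:basic}(b) has an edge shorter than $\sqrt L$. Its labelling, which determines $\Delta$, lies in some $\Omega_X(L)$ and satisfies $\min_e|\gamma_e|\leq\sqrt L+2R$. By Lemma \ref{lem:product} there are only $o(N(L))$ such labellings, because the $\mu$-measure of the closed set $\{\min_et_e\leq\epsilon\}$ tends to $0$ with $\epsilon$.

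For $\phi\in\Crit(L)$, let $M_L(\phi)$ be the number of elements of $\Crit(L)$ carrying $\Delta_\phi$. By Lemma \ref{lem:basic}(a) a critical map is determined by its labelling, so we may define
\[
\Phi_L(\gamma)=\begin{cases}f(\Delta_\phi)/M_L(\phi)&\text{if $\gamma$ is the labelling of some $\phi\in\Crit(L)$,}\\0&\text{otherwise.}\end{cases}
\]
Then $|\Phi_L|\leq\sup|f|$, and the previous paragraph gives
\begin{equation}\label{eq:sum}
\sum_{\Delta\in\G(L)}f(\Delta)=\sum_{X\in\typ}\ \sum_{\gamma\in\Omega_X(L)}\Phi_L(\gamma)+o(N(L)).
\end{equation}

Now fix $X$. Call $(\xi,t,s)\in Z$ \textbf{generic} if the $\xi_h$ are distinct boundary points, $t\in S$, no centre $c(\xi_v)$ lies on $\partial D$, and $s\neq\sum_v\beta(\xi_v)$. Since $\vol(\partial D)=0$, Lemma \ref{lem:haar} shows that $\mu$-almost every point is generic. At a generic point put $\Phi(\xi,t,s)=f(X_t)/|\Aut(X)|$ if
\begin{equation}\label{eq:condition}
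c(\xi_v)\in D\ \text{ for all }v\qquad\text{and}\qquad s<\sum_v\beta(\xi_v),
\end{equation}
and put $\Phi(\xi,t,s)=0$ otherwise.

\begin{claim}
Let $L_n\to\infty$ and $\gamma^n\in\Omega_X(L_n)$. If $z_{L_n}(\gamma^n)$ tends to a generic point $(\xi,t,s)$, then $\Phi_{L_n}(\gamma^n)\to\Phi(\xi,t,s)$.
\end{claim}
\begin{proof}[Proof of Claim]
Take $x^n$ from Lemma \ref{lem:decouple} and put $\phi_n=\phi_{\gamma^n,x^n}$. As $x^n$ stays bounded, the edges of $\phi_n$ have lengths $|\gamma^n_e|+O(1)=t_eL_n+o(L_n)$. For large $n$ these exceed $\sqrt{L_n}$. Hence $\phi_n$ is critical, and by Lemma \ref{lem:basic}(a) no point $x\neq x^n$ makes $\phi_{\gamma^n,x}$ critical. So $\gamma^n$ is the labelling of an element of $\Crit(L_n)$, necessarily $\phi_n$, if and only if
\[
x^n\in D^V\qquad\text{and}\qquad\Lambda_{\gamma^n}(x^n)-L_n\leq0 .
\]
By Lemma \ref{lem:decouple}, $x^n_v\to c(\xi_v)$ and $\Lambda_{\gamma^n}(x^n)-L_n\to s-\sum_v\beta(\xi_v)$. Since the limit is generic, the displayed condition is equivalent to \eqref{eq:condition} for large $n$.

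If \eqref{eq:condition} fails, it follows that $\Phi_{L_n}(\gamma^n)=0$ for large $n$. If it holds, Lemma \ref{lem:unique} applies. It shows that $f(\Delta_{\phi_n})\to f(X_t)$, and that $M_{L_n}(\phi_n)$ eventually counts the maps $\phi_n\circ A$ with $A\in\Aut(X)$. The map $\phi_n\circ A$ has labelling $(\gamma^n_{A(h)})_h$, and the $\gamma^n_h$ are eventually distinct because the $\xi_h$ are. Thus $M_{L_n}(\phi_n)=|\Aut(X)|$ for large $n$.
\end{proof}

Take any sequence $L_n\to\infty$, and let $\gamma^n$ be a uniformly random element of $\Omega_X(L_n)$. By Lemma \ref{lem:product}, $|\Omega_X(L_n)|/N(L_n)\to\mu(Z)$ and $z_{L_n}(\gamma^n)$ converges in law to $\mu/\mu(Z)$. Skorokhod's theorem \cite[Theorem 6.7]{Bil} says that a sequence converging in law in a separable metric space can be realised so as to converge almost surely. We apply it to $z_{L_n}(\gamma^n)$, which determines $\gamma^n$. The claim and bounded convergence then give
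\[
\frac1{N(L_n)}\sum_{\gamma\in\Omega_X(L_n)}\Phi_{L_n}(\gamma)\ \longrightarrow\ \int\Phi\,d\mu .
\]

It remains to evaluate the integral. When all centres lie in $D$ we have $\sum_v\beta(\xi_v)\leq3VR=C$, so integrating $e^s\,ds$ over the range in \eqref{eq:condition} gives $\prod_ve^{\beta(\xi_v)}$. The integral in $\xi$ then splits over the vertices:
\[
\int\Phi\,d\mu=\kappa^E\left(\int_{c(\xi)\in D}e^{\beta(\xi)}\,d\nu^{\otimes3}(\xi)\right)^{V}\frac1{|\Aut(X)|}\int_Sf(X_t)\,d\lambda(t).
\]
The bracket equals $K\vol(\Sigma)$ by Lemma \ref{lem:haar}. Substituting in \eqref{eq:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $f=1$ in Proposition \ref{prop:main}. Since $\vol(\Sigma)=4\pi(g-1)$, the constant is $W_k$ times
\[
\kappa^E\big(K\vol(\Sigma)\big)^V=\left(\frac{\pi^3K^2}{\vol(\Sigma)}\right)^{k-1}=\left(\frac{27}{64\pi^2(g-1)}\right)^{k-1}.\qedhere
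\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dividing Proposition \ref{prop:main} by its case $f=1$ gives $\int f\,d\measl\to\int f\,d\meas$. Formula \eqref{eq:limit} defines a probability measure on $\M$ and does not involve $\Sigma$. On each top-dimensional cell it is a positive multiple of Lebesgue measure, and it gives no mass to the other cells. Every graph is a trivalent graph with a forest collapsed, so the top-dimensional cells are dense and $\meas$ has full support in $\M$.
\end{proof}

\end{document}
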